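\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\eK}{\equiv_{\mathrm{K}}}
\newcommand{\eS}{\equiv_{\mathrm{SK}}}
\newcommand{\JK}{J_{\mathrm{K}}}
\newcommand{\JS}{J_{\mathrm{SK}}}
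\newcommand{\cls}[1]{\langle #1\rangle}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Pk}{Peak}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\ShSYT}{ShSYT}

\begin{document}

\title[The shifted Poirier-Reutenauer algebra without insertion]{The shifted Poirier-Reutenauer algebra without shifted insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From the shifted Knuth relations and the unshifted Poirier-Reutenauer theory, a short proof is obtained of the theorem of Jing and Li which places the shifted Poirier-Reutenauer algebra between the peak algebra and the ring of Schur's P-functions. It rests on the equivalence of the increasing and the decreasing permutation, and uses no shifted tableaux. The formulas for the tableau basis are then recovered, also without shifted insertion.
\end{abstract}

\maketitle

\section{Introduction}

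Schur functions expand positively in Gessel's fundamental quasisymmetric functions \cite{Ge}, and Schur's Q-functions expand positively in Stembridge's peak functions \cite{Ste}. The first expansion has a lift to permutations. Malvenuto and Reutenauer \cite{MR} introduced a Hopf algebra of permutations that projects onto $\ms{QSym}$. Poirier and Reutenauer \cite{PR} showed that the sums of Knuth classes span a Hopf subalgebra $\ms{PR}'$, which contains the noncommutative symmetric functions $\ms{NSym}$ of \cite{GKL} and projects onto the ring $\La$ of symmetric functions.

Jing and Li \cite{JL} found the shifted counterpart. Their main theorem says that the sums of shifted Knuth classes span a right coideal subalgebra $\ms{SPR}'$ of $\ms{PR}'$, which contains the peak algebra and projects onto the ring of Schur's P-functions, and that the dual maps lift the descent-to-peak map (see diagrams \eqref{dia} and \eqref{dual}). Their proof has four main ingredients: the insertion bijection of Sagan and Worley \cite{Sag,Wor}, Sagan's description of its fibers, a lemma on the descents of the marked recording tableau, and the expansion of $P_\la$ over marked standard tableaux. Insertion also underlies Serrano's shifted plactic monoid \cite{Ser}, the $K$-theoretic extension in \cite{HKP}, and the recent application by Ge and Lin \cite{GL}.

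In this paper the theorem is proved over $\bZ$ with none of these four ingredients. The Poirier-Reutenauer theorem embeds $\La$ in the dual $\ms{PR}$ of $\ms{PR}'$, sending $h_n$ to the class of $12\cdots n$ and $e_n$ to the class of $n\cdots21$. These two permutations are shifted Knuth equivalent. The shifted relations only span a right ideal of $\ms{PR}$, but a right ideal meets the commutative ring $\La$ in an ideal. This ideal contains every $h_n-e_n$, hence every even power sum. So the map from $\La$ to the shifted quotient factors through the ring of Q-functions, and the theorem follows by transposing.

The elementary checks of the module structure and of the invariance of peaks are essentially those of \cite{JL}. The use of commuting noncommutative analogs of $h_n$ and $e_n$ to study generating functions of words is familiar from Fomin and Greene \cite{FG}, and Marberg \cite[\S8.4]{Mar} has studied which word relations give symmetric generating functions. To our knowledge, the ideal argument above has not been used for this theorem.

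In the course of their proof, Jing and Li also identify the image of each class sum as a single P-function. This is not needed for the diagrams, but we give a separate proof so that nothing is lost. That supplement adapts two known devices. One is the doubling of shifted tableaux \cite{Wor,Hai1,BS}. The other is tableau switching \cite{Hai2,BSS}, in the form given by Fomin's growth diagrams (see \cite{TY} for shifted shapes). We prove what we need of both.

The paper is arranged as follows. Notation is fixed in \S2, and \S3 contains the key lemma on shifted Knuth equivalence. In \S4 we state the classical results to be used, prove the main theorem, and finally treat the tableau basis.

\section{Background}

\subsection{Notation and definitions}
Write $[m,n]=\{m,\dots,n\}$ and $[n]=[1,n]$. A composition $\al\vDash n$ has length $\ell(\al)$, and its partial sums less than $n$ form the set $\Des(\al)$. Put
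\[\Pk(\al)=\{i\in\Des(\al)\,:\,i>1,\ i-1\notin\Des(\al)\}.\]
Sets of this form are called \textit{peak sets}. For $w\in\fs_n$, let $c(w)\vDash n$ be the composition with $\Des(c(w))=\{i:w_i>w_{i+1}\}$, and let
\[\Pk(w)=\Pk(c(w))=\{i\,:\,w_{i-1}<w_i>w_{i+1}\}.\]

For a word $w$, we denote by $|w|$ its length and by $w|_I$ the subword of letters in $I$. If the letters are distinct, $\st(w)$ is the permutation whose letters have the same relative order. \textit{Knuth equivalence} $\eK$ is generated by the following moves on three adjacent letters:
\[xzy\leftrightarrow zxy\quad(x\leq y<z),\qquad yxz\leftrightarrow yzx\quad(x<y\leq z).\]

\subsection{Tableaux}
The material of this subsection is needed only in \S\ref{basis}. The \textit{shifted shape} of a strict partition $\nu$ consists of the boxes $(i,j)$ with $i\leq j<i+\nu_i$, in matrix coordinates. Let $\ShSYT(\nu/\mu)$ be the set of fillings of the skew shifted shape $\nu/\mu$ by $1,2,\dots,|\nu|-|\mu|$ that increase along rows and columns. For any tableau $T$, the \textit{row word} $w(T)$ lists the rows from the bottom one to the top one, each from left to right. For $T\in\ShSYT(\la)$ we put $\Pk(T)=\Pk(w(T)^{-1})$.

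We use two facts on ordinary tableaux \cite[Ch.~2]{Ful}.

\smallskip
(K1) Each Knuth class contains the row word of exactly one semistandard Young tableau. It also contains the column word of that tableau (columns from left to right, each read upward).

\smallskip
(K2) Let $AxB$ and $CxD$ be increasing words, where $x$ is a letter, $|A|\leq|C|$ and $|B|\geq|D|$. Write the first above the second with the two $x$'s aligned. If all other columns increase downward, then
\[CxD\,AB\eK CD\,AxB.\]

For increasing words $r,s$, write $r\prec s$ if $|r|\geq|s|$ and $r_t<s_t$ for all $t\leq|s|$. Suppose that $r^1\prec\cdots\prec r^m$ and that $x$ is smaller than all letters of these words. Repeated use of (K2) with $A,C$ empty gives
\begin{equation}\label{push}
x\,r^m\cdots r^2r^1\eK r^m\cdots r^2\,x\,r^1.
\end{equation}

\section{The shifted Knuth equivalence}

On words with distinct letters, \textit{shifted Knuth equivalence} $\eS$ is generated by the Knuth moves and the exchange of the first two letters \cite{Sag}. The next lemma is all that the main theorem requires of it.

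\begin{lem}\label{key}
For every $n$ we have
\begin{equation}\label{updown}
12\cdots n\eS n\cdots21.
\end{equation}
Moreover, let $u\eS v$ in $\fs_n$. Then

\textup{(1)} $u,v$ remain equivalent after an increasing relabeling of the letters, and after the same word in new letters is appended to both;

\textup{(2)} $u|_I\eS v|_I$ for every interval $I$;

\textup{(3)} $\Pk(u^{-1})=\Pk(v^{-1})$.
\end{lem}

\begin{proof}
Part (1) is clear from the moves. For \eqref{updown}, exchange the first two letters, and then move $1$ to the right by the Knuth moves $k\,1\,(k+1)\mapsto k\,(k+1)\,1$. This gives
\[123\cdots n\eS213\cdots n\eK23\cdots n1,\]
and the last word is equivalent to $n\cdots321$ by induction and (1).

For the other parts we may assume that $u,v$ differ by one move.

(2). The restrictions are equal unless both exchanged letters lie in $I$. In that case they differ by the same move, since in a Knuth move $x,z\in I$ forces $y\in I$.

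(3). A Knuth move exchanges adjacent letters whose values are not consecutive, so it preserves the descents of the inverse. The remaining move exchanges the values $1$ and $2$ in the inverse. The value at a peak is at least $3$, so no peak is created or destroyed.
\end{proof}

\begin{exam}
The classes in $\fs_3$ are $\{123,213,231,321\}$ and $\{132,312\}$. The inverses have peak sets $\emptyset$ and $\{2\}$ respectively.
\end{exam}

\section{The shifted Poirier-Reutenauer algebra}

\subsection{Preliminaries}\label{pre}
All modules below are graded and free of finite rank over $\bZ$ in each degree. A star denotes the graded dual or the transpose.

Let $M_\al$ and $F_\al$ be the monomial and fundamental bases of $\ms{QSym}$. The dual of $\ms{QSym}$ is $\ms{NSym}$, and the ribbon basis $R_\al$ is dual to $F_\al$. We identify $\La^*$ with $\La$ by the Hall product $\cls{\cdot,\cdot}$. The transpose of $\La\subset\ms{QSym}$ is then the forgetful map $\phi:\ms{NSym}\to\La$.

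The Hopf algebra $\ms{MR}=\bigoplus_n\bZ\fs_n$ of \cite{MR} has the operations
\[u*v=\sum u'v',\qquad\Delta(w)=\sum_{i=0}^nw|_{[i]}\ot\st(w|_{[i+1,n]}),\]
where the first sum runs over the permutations $u'v'$ with $\st(u')=u$ and $\st(v')=v$. Its dual $\ms{MR}'$ is the same module, with the permutations as a self-dual basis. Define $\pi':\ms{MR}'\to\ms{QSym}$ by $\pi'(w)=F_{c(w)}$.

We take three classical results as known, as is done in \cite{JL}. None of them involves shifted Knuth equivalence.

\smallskip
(A) \cite{PR}. The span $\JK$ of the differences of Knuth equivalent permutations is a Hopf ideal. Put $\ms{PR}=\ms{MR}/\JK$ and $\ms{PR}'=\JK^\perp$, and write $[w]$ for the class of $w$. There are Hopf algebra maps
\[\La\xrightarrow{\ \si\ }\ms{PR}\xrightarrow{\ \rho\ }\ms{QSym},\qquad\si(s_\la)=\sum_{U\in\SYT(\la)}[w(U)],\quad\rho([w])=F_{c(w^{-1})},\]
whose composite is the inclusion. The map $\rho$ is onto, and $\rho^*$ is the usual embedding $R_\al\mapsto\sum_{c(w)=\al}w^{-1}$ of $\ms{NSym}$ in $\ms{PR}'$. The map $\si^*$ is onto, and it is the restriction of $\pi'$. Note that
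\begin{equation}\label{he}
\si(h_n)=[12\cdots n],\qquad\si(e_n)=[n\cdots21].
\end{equation}

\smallskip
(B) \cite{Ste,BMSW}. In degree $n$, the peak functions are
\begin{equation}\label{K}
K_P=\sum_{\substack{\al\vDash n\\P\subseteq\Des(\al)\cup(\Des(\al)+1)}}2^{\ell(\al)}M_\al,\qquad P\text{ a peak set}.
\end{equation}
They form a basis of a Hopf subalgebra $\ms{Peak}^*$ of $\ms{QSym}$, and $\vt(F_\al)=K_{\Pk(\al)}$ defines a Hopf algebra surjection $\vt:\ms{QSym}\to\ms{Peak}^*$. Its transpose is the inclusion in $\ms{NSym}$ of the peak algebra $\ms{Peak}$, whose basis $\Pi_P=\sum_{\Pk(\al)=P}R_\al$ is dual to $K_P$.

\smallskip
(C) \cite[Ch.~III, \S8]{Mac}. Let $\sum_nq_nt^n=\prod_i\frac{1+x_it}{1-x_it}$. The ring $\Om=\bZ[q_1,q_2,\dots]$ has the basis $Q_\la$, with $\la$ strict. The function $P_\la=2^{-\ell(\la)}Q_\la$ lies in $\La$, and equals $m_\la$ plus lexicographically lower terms. The form on $\bQ\ot\Om=\bQ[p_1,p_3,\dots]$ given by $[p_\mu,p_\nu]=2^{-\ell(\mu)}z_\mu\delta_{\mu\nu}$ satisfies $[P_\la,Q_\mu]=\delta_{\la\mu}$.

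\smallskip
Since $\vt(h_n)=K_\emptyset=q_n$, we have $\Om\subset\ms{Peak}^*$, and $\vt$ restricts to a Hopf algebra surjection $\te:\La\to\Om$. Taking logarithms of generating series, we get
\begin{equation}\label{theta}
\te(p_k)=2p_k\quad(k\text{ odd}),\qquad\te(p_k)=0\quad(k\text{ even}).
\end{equation}
Hence $\cls{P_\la,f}=[P_\la,\te(f)]$ for $f\in\La$. In other words, $\te^*$ sends the basis dual to $\{Q_\la\}$ to $\{P_\la\}$. It thus identifies $\Om^*$ with the Hopf subalgebra
\[\Om'=\bigoplus_{\la\text{ strict}}\bZ P_\la\subset\La.\]

\subsection{The two diagrams}

\begin{defn}[\cite{JL}]
Let $\JS\supset\JK$ be the span of the differences of shifted Knuth equivalent permutations. Put
\[\ms{SPR}=\ms{MR}/\JS,\qquad\ms{SPR}'=\JS^\perp,\]
and let $\kappa:\ms{PR}\to\ms{SPR}$ be the projection. We write $\cls{w}$ for the class of $\st(w)$. These classes form a basis of $\ms{SPR}$, and the class sums form the dual basis of $\ms{SPR}'$.
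\end{defn}

We can now prove the main theorem of \cite{JL} (Theorem 4.4 of the November 2014 preprint).

\begin{theorem}[Jing and Li]\label{main}
$\ms{SPR}$ is a quotient right $\ms{PR}$-module coalgebra of $\ms{PR}$, and $\ms{SPR}'$ is a right coideal subalgebra of $\ms{PR}'$. There are mutually dual commutative diagrams
\begin{equation}\label{dia}
\vcenter{\xymatrix{
\ms{Peak}\ \ar@/^1.5pc/[rr]^-{\phi}\ar@{^{(}->}[r]\ar@{^{(}->}[d]&\ms{SPR}'\ar@{->>}[r]^-{\pi'}\ar@{^{(}->}[d]&\Om'\ar@{^{(}->}[d]\\
\ms{NSym}\ \ar@{^{(}->}[r]&\ms{PR}'\ar@{->>}[r]^-{\pi'}&\La}}
\end{equation}
and
\begin{equation}\label{dual}
\vcenter{\xymatrix{
\La\ \ar@{^{(}->}[r]^-{\si}\ar@{->>}[d]_-{\te}&\ms{PR}\ar@{->>}[r]^-{\rho}\ar@{->>}[d]^-{\kappa}&\ms{QSym}\ar@{->>}[d]^-{\vt}\\
\Om\ \ar@/_1.5pc/[rr]_-{\text{inclusion}}\ar@{^{(}->}[r]^-{\bar\si}&\ms{SPR}\ar@{->>}[r]^-{\bar\rho}&\ms{Peak}^*}}
\end{equation}
of algebras and of coalgebras respectively. The objects other than $\ms{SPR}$ and $\ms{SPR}'$ are Hopf algebras.
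\end{theorem}

\begin{proof}
Lemma \ref{key}(1) shows that $\JS$ is a right ideal of $\ms{MR}$, and Lemma \ref{key}(2) shows that it is a coideal. As it contains the Hopf ideal $\JK$, the map $\kappa$ is a surjection of right $\ms{PR}$-module coalgebras. The assertion on $\ms{SPR}'$ is the transpose of this.

\smallskip
\textit{The right square of \eqref{dual}.} We have $\vt\rho([w])=K_{\Pk(w^{-1})}$, which depends only on $\cls{w}$ by Lemma \ref{key}(3). So $\vt\rho=\bar\rho\kappa$ for a unique map $\bar\rho$, and $\bar\rho$ is onto.

\smallskip
\textit{The left square of \eqref{dual}.} Let $N$ be the kernel of $\kappa\si$. Since $\kappa\si(fg)=\kappa\si(f)*\si(g)$, it is an ideal of the commutative ring $\La$. By \eqref{updown} and \eqref{he}, it contains every $h_n-e_n$. The series $\sum h_nt^n$ and $\sum e_nt^n$ therefore agree modulo $\bQ\ot N$, and so do their logarithms
\[\sum_{k\geq1}\frac{p_k}{k}t^k\qquad\text{and}\qquad\sum_{k\geq1}(-1)^{k-1}\frac{p_k}{k}t^k.\]
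Thus $\bQ\ot N$ contains $p_2,p_4,\dots$, which generate $\bQ\ot\ker\te$ by \eqref{theta}. As $\ms{SPR}$ is torsion-free, $\ker\te\subset N$. So $\kappa\si=\bar\si\te$ for a unique map $\bar\si$. Now
\[\bar\rho\bar\si\te=\bar\rho\kappa\si=\vt\rho\si=\te.\]
Hence $\bar\rho\bar\si$ is the inclusion of $\Om$ in $\ms{Peak}^*$, and $\bar\si$ is injective. Both $\bar\rho$ and $\bar\si$ are coalgebra maps, being induced on quotient coalgebras by coalgebra maps.

\smallskip
\textit{Diagram \eqref{dia}.} By \S\ref{pre}, this is the transpose of \eqref{dual}, and surjections transpose to injections. It remains to see that $\ms{SPR}'\to\Om'$ is onto over $\bZ$. It is enough that $\ms{Peak}\to\Om'$ be onto, that is, that $\ms{Peak}^*/\Om$ be torsion-free.

Suppose that a homogeneous element $\sum c_\la Q_\la$ of $\ms{Peak}^*$ has rational coefficients, not all integers. Subtracting an element of $\Om$, we may assume that $c_\la\notin\bZ$ for the lexicographically largest $\la$ that occurs. The coefficient of $M_\la$ is then $2^{\ell(\la)}c_\la$ by (C). But \eqref{K} shows that this coefficient lies in $2^{\ell(\la)}\bZ$, a contradiction.
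\end{proof}

\begin{rem}
In \cite{JL} the ring $\Om$ is identified with its dual, and one symbol serves for both $\Om$ and $\Om'$. They agree once $2$ is inverted. Over $\bZ$ it is $\Om'$ that occurs in \eqref{dia}, because the permutation in $\fs_1$ maps to $P_1=q_1/2$. The theorem gives no product on $\ms{SPR}$; an example in \cite[\S4.2]{JL} shows that $\JS$ is not a left ideal.
\end{rem}

\subsection{The lift of a single P-function}\label{basis}
The proof of Theorem \ref{main} is complete. In this supplement we compute its maps on the tableau basis. Put
\[\QQ_{\nu/\mu}=\sum_{S\in\ShSYT(\nu/\mu)}\cls{w(S)}\in\ms{SPR},\qquad\QQ_\la=\QQ_{\la/\emptyset}.\]
The only further result to be quoted is Stembridge's expansion \cite[(2.5)]{Ste},
\begin{equation}\label{QK}
Q_\la=\sum_{T\in\ShSYT(\la)}K_{\Pk(T)},\qquad\text{that is,}\qquad\bar\rho(\QQ_\la)=Q_\la.
\end{equation}
The next two lemmas are forms of results of Sagan and Worley \cite{Sag,Wor}. We derive them from (K1) and (K2).

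\begin{lem}\label{unique}
Distinct standard shifted tableaux of straight shape have inequivalent row words.
\end{lem}

\begin{proof}
For a word $w$ with distinct letters, let $\widehat w$ be the reverse of $w$ followed by $w$. Reversal interchanges the two Knuth moves on distinct letters, and $yxxy\eK xyxy\eK xyyx$ for $x<y$. So the Knuth class of $\widehat w$ depends only on the shifted Knuth class of $w$.

Let $T$ be an increasing filling of a straight shifted shape by distinct integers. Let $\widehat T$ be the Young tableau that (K1) associates with $\widehat{w(T)}$. It suffices to recover $T$ from $\widehat T$. Let $a_1\cdots a_m$ be the first row of $T$, and $T_0$ the rest. We claim that $\widehat T$ has first row $a_1a_1a_2\cdots a_m$ and first column $a_1,\dots,a_m$, and that deleting both leaves $\widehat{T_0}$.

Let $b_1\cdots b_k$ be the second row of $T$, so that $k<m$ and $a_{t+1}<b_t$. By induction, $\widehat{T_0}$ has first row $b_1b_1b_2\cdots b_k$ and first column $b_1,\dots,b_k$. Placing the row $a_1\cdots a_m$ on top of it gives a semistandard tableau with first column $a_1,b_1,\dots,b_k$. Placing the column $a_1,\dots,a_m$ on the left of this gives another semistandard tableau. The first step appends $a_1\cdots a_m$ to the row word, and the second prefixes $a_m\cdots a_1$ to the column word. Since $w(T)=w(T_0)a_1\cdots a_m$, the result is $\widehat T$ by (K1).
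\end{proof}

Let $t_k$ be the involution of $\ShSYT(\nu)$ that exchanges $k$ and $k+1$, unless they share a row or a column. Clearly $t_j$ and $t_k$ commute when $|j-k|\geq2$.

\begin{lem}\label{slide}
For $R\in\ShSYT(\nu)$ and an interval $I\subseteq[|\nu|]$ containing $k$ and $k+1$, we have
\[\cls{w(R)|_{I\setminus\{k\}}}=\cls{w(t_kR)|_{I\setminus\{k+1\}}}.\]
\end{lem}

\begin{proof}
Discard the entries outside $I$, leaving a skew shifted shape. The two words have the same standardization unless $k$ lies directly above $k+1$. In that case write $x$ for both of these entries. Let their rows be $AxB$ and $CxD$, and let $u$ be the row word of the rows below. By Lemma \ref{key}(1) the rows above may be ignored, so we must show that
\[u\,CxD\,AB\eS u\,CD\,AxB.\]
If $|A|\leq|C|$, this is (K2). Otherwise these two rows and all lower ones start on the main diagonal. Write $A=aA'$ and $CxD=yE$, where $a,y$ are letters, so that $|A'|=|C|$. Let $u^1,u^2,\dots$ be the lower rows, from the top down. Since rows and columns increase,
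\[A'B\prec E\prec u^1\prec u^2\prec\cdots,\qquad A'xB\prec CD\prec u^1\prec u^2\prec\cdots.\]
Also $a$ is smaller than all letters in these chains, and $y$ is smaller than those of $E$ and $u$. Therefore
\begin{align*}
u\,yE\,aA'B&\eK y\,uE\,aA'B\eK ya\,uE\,A'B\eS ay\,uE\,A'B\\
&\eK a\,u\,CxD\,A'B\eK a\,u\,CD\,A'xB\eK u\,CD\,aA'xB.
\end{align*}
The third step exchanges the first two letters, the fifth is (K2), and the other four are instances of \eqref{push}.
\end{proof}

For $T\in\ShSYT(\la)$, let $scl(T)\in\ms{SPR}'$ be the sum of the permutations that are shifted Knuth equivalent to $w(T)$.

\begin{prop}
Each shifted Knuth class contains the row word of exactly one standard shifted tableau of straight shape. For $T\in\ShSYT(\la)$ and a peak set $P$ in degree $n$, we have
\[\bar\si(Q_\la)=\QQ_\la,\qquad\pi'(scl(T))=P_\la,\]
\[\bar\rho(\cls{w(T)})=K_{\Pk(T)},\qquad\rho^*(\Pi_P)=\sum_{\Pk(U)=P}scl(U),\]
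where $U$ runs over the standard shifted tableaux of straight shape and size $n$.
\end{prop}

\begin{proof}
Let $\nu$ be a strict partition of $a+b$. Define a bijection $\tau$ of $\ShSYT(\nu)$ by applying, for $r=a,\dots,1$ in turn, the involutions
\[t_r,\ t_{r+1},\ \dots,\ t_{r+b-1}.\]
By Lemma \ref{slide} with $I=[r,r+b]$, the $r$th run carries the class of the subword on $[r+1,r+b]$ to that of the subword on $[r,r+b-1]$. Hence
\[\cls{w(R)|_{[a+1,a+b]}}=\cls{w(\tau R)|_{[b]}}.\]
The same $\tau$ is obtained by applying, for $s=1,\dots,b$ in turn,
\[t_{a+s-1},\ \dots,\ t_{s+1},\ t_s.\]
Indeed, both lists consist of the $t_{r+s-1}$ with $(r,s)\in[a]\times[b]$. Two pairs $(r,s),(r',s')$ with $r\geq r'$ occur in different orders only if $r>r'$ and $s>s'$, and then the involutions commute. Lemma \ref{slide}, read from right to left with $I=[s,s+a]$, now gives
\[\cls{w(R)|_{[a]}}=\cls{w(\tau R)|_{[b+1,a+b]}}.\]
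Summing over $R\in\ShSYT(\nu)$, we obtain
\[\sum_{\mu\subseteq\nu,\ |\mu|=a}\QQ_\mu\ot\QQ_{\nu/\mu}=\sum_{\la\subseteq\nu,\ |\la|=b}\QQ_{\nu/\la}\ot\QQ_\la.\]
Fix $U\in\ShSYT(\mu)$ and take the coefficient of $\cls{w(U)}$ in the first factor. By Lemma \ref{unique}, this shows that every $\QQ_{\nu/\mu}$ lies in the span $W$ of the $\QQ_\la$.

Given a composition $\al$, choose $\nu/\mu$ to consist of rows of lengths $\al_1,\al_2,\dots$ from the bottom up, no two meeting a common column. The row words of its tableaux are the terms of $(1\cdots\al_1)*(1\cdots\al_2)*\cdots$. So
\[\bar\si(q_{\al_1}q_{\al_2}\cdots)=\kappa\si(h_{\al_1}h_{\al_2}\cdots)=\QQ_{\nu/\mu}\in W.\]
For $\al=(1^n)$ this element is $\sum_{w\in\fs_n}\cls{w}$. Thus every class contains the row word of a tableau of straight shape, which is unique by Lemma \ref{unique}.

We have also shown that $\bar\si(\Om)\subset W$. Write $\bar\si(Q_\la)=\sum c_\mu\QQ_\mu$ and apply $\bar\rho$. By \eqref{QK} we get $Q_\la=\sum c_\mu Q_\mu$, whence $\bar\si(Q_\la)=\QQ_\la$. The transpose of this formula is $\pi'(scl(T))=P_\la$. The formula for $\bar\rho$ is its definition, and the one for $\rho^*(\Pi_P)$ is the transpose of that.
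\end{proof}

\end{document}
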